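\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Horseshoes of Dimension Larger than Two]
{Horseshoes of Dimension Larger than Two for Non-Uniformly Hyperbolic Flows:\\ an Elementary Proof}
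\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rego and Varandas proved that an attracting set of a three-dimensional flow
contains a horseshoe of Hausdorff dimension larger than two whenever its
quotient map induces a full-branch expanding Gibbs--Markov map. Their proof
rests on Bowen's formula and on the McCluskey--Manning theorem. We give a
proof that uses neither. Two branches provide a fixed amount of dimension
inside the stable leaves, the pigeonhole principle provides dimension almost
one across them, and Fubini's theorem adds these to the flow direction.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}

Numerical experiments place the dimension of the Lorenz attractor near $2.06$
\cite{Vi04}. For the geometric model, the bound $\dim_H\ge2$ comes from
\cite{AP87,Ste00}. Lizana and Mora \cite{LM08} obtained the strict inequality
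when both separatrices of the singularity are homoclinic. Moreira,
Pac\'ifico and Roma\~na \cite{MPR} proved it for every geometric Lorenz
attractor, by finding regular Cantor sets of dimension close to $1$ for the
uniformly expanding quotient map.

Recently Rego and Varandas \cite{RV} showed that it is enough to have
expansion for an induced map, and they applied this to singular-hyperbolic
and Rovella attractors. Their main theorem produces a horseshoe of dimension
larger than $2$, and their results on Lagrange and Markov spectra start from
that horseshoe. The aim of this paper is to give a simpler proof of that
theorem.

\subsection{From pressure to counting}

The argument in \cite[Section~3]{RV} is thermodynamic. It bounds the pressure
of finite subsystems of the induced map, converts the bound into dimension by
Bowen's formula \cite{Bo79}, and lifts an increasing sequence of subsystems to
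an increasing sequence of horseshoes. The theorem of McCluskey and Manning
\cite{MM83} then splits the dimension of each horseshoe into an unstable part,
which tends to $1$, and a stable part, which is positive and monotone.

We retain the plan of \cite{MPR,RV}, in which a fixed stable gain outweighs a
small unstable loss, but we obtain each ingredient directly.
\begin{itemize}
\item \emph{The gain.} For two branches $a,b$, the words $ab$ and $ba$ take
the same number of returns to the cross-section. Since the return map is
injective, they produce disjoint strips, and so a Cantor set in each stable
leaf over a fixed interval.
\item \emph{The loss.} The lengths of the cylinders of all generations have
infinite sum. Hence, for any $s<1$, some scale $r$ carries $r^{-s}$ cylinders
that are $r$-separated.
\item \emph{The sum.} Choose the future among these cylinders, the past among
$ab$ and $ba$, and the flow time, all independently. Fubini's theorem bounds
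the probability of landing in a small cube.
\end{itemize}
No pressure, invariant measure or dimension formula appears, and only one
invariant set is constructed.

These devices have precedents. Extracting separated branches from a divergent
series is the idea used by Bishop and Jones \cite{BJ97} for Kleinian groups.
That finitely many branches capture dimension almost $1$ goes back to
Jarn\'ik \cite{Ja28} for the Gauss map, and to Mauldin and Urba\'nski
\cite{MU96} for conformal iterated function systems. The Fubini step is an
easy case of Marstrand's slicing argument \cite{Ma54}.

\subsection{Hausdorff dimension of attracting sets}

Let $X$ be a vector field on a compact three-dimensional manifold $M$, with
flow $(X_t)_t$. An \emph{attracting set} is a compact invariant set
$\Lambda=\bigcap_{t\ge0}X_t(U)$, where $U$ is open and
$X_t(\overline U)\subset U$ for $t>0$. As in \cite{RV}, we consider partially
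hyperbolic attracting sets with a $C^1$ stable foliation and a cross-section
whose first return map projects, along stable leaves, to a one-dimensional map
$f$ of the leaf space $I$. This setting is spelled out in
Subsection~\ref{ss:section}.

\begin{definition}\label{def:modeled}
Such a set $\Lambda$ is \emph{modeled by a full-branch expanding Gibbs--Markov
map} if there are an open interval $J\subset I$, at most countably many
disjoint open intervals $J_i\subset J$ covering Lebesgue almost all of $J$, and
integers $R(i)\ge1$, such that the map $F$ given by $F|_{J_i}=f^{R(i)}$ has the
following properties:
\begin{enumerate}
\item $F:J_i\to J$ is a $C^1$ diffeomorphism for each $i$;
\item $|F'|\ge\lambda$ for some $\lambda>1$;
\item there is $\kappa\ge1$ with $|(F^n)'(x)|\le\kappa|(F^n)'(x')|$ whenever
$n\ge1$ and $x,x'$ lie in the same branch of $F^n$.
\end{enumerate}
\end{definition}

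These are the properties of $F$ assumed in \cite[Section~3]{RV}. The times
$R(i)$ need not be bounded, integrable, or first returns to $J$.

\begin{maintheorem}[Rego--Varandas]\label{thm:main}
Let $X$ be a $C^{1+\alpha}$ vector field on a compact three-dimensional
manifold, and let $\Lambda$ be an attracting set modeled by a full-branch
expanding Gibbs--Markov map. Then $\Lambda$ contains a hyperbolic horseshoe
$K$ with $\dim_H(K)>2$.
\end{maintheorem}

The dimension estimate is proved from the definitions. Textbook hyperbolic
theory enters only at the end, to place our invariant set inside a locally
maximal one. (In \cite{RV} the lifted sets are stated to be horseshoes without
a separate argument.) This last step is an easy instance of Anosov's theorem
on zero-dimensional hyperbolic sets \cite{An10}, see also \cite{BG}, and we
include its proof.

\subsection{Organization of the paper}

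Section~\ref{sec:prelim} contains the setting and the standard facts we use.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which is followed
by a short table of notation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolicity and horseshoes}

A compact invariant set of a flow or of a diffeomorphism is \emph{locally
maximal} if it contains every full orbit that stays in some neighborhood of
it. A \emph{basic set} is a transitive, locally maximal hyperbolic set.
Following \cite{RV}, a \emph{horseshoe} is a basic set other than a single
periodic orbit. We use Smale's spectral decomposition in the following form;
see \cite[Sections~18.3 and~18.4]{KH}.

\begin{theorem}\label{thm:smale}
Consider a locally maximal hyperbolic set of a $C^1$ diffeomorphism between
open subsets of a manifold. The closure of the set of its periodic points is a
finite disjoint union of basic sets.
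\end{theorem}

\subsection{The cross-section and the Poincar\'e map}\label{ss:section}

We write the setting of \cite[Section~2.2]{RV} in coordinates. Since the stable
foliation is $C^1$, the cross-section $S\subset U$ has $C^1$ coordinates
$(x,y)\in I\times L$ in which the stable leaves are the segments
$\{x\}\times L$. Here $I$ is a finite union of bounded intervals and $L$ is a
compact interval. Removing the leaves of discontinuity, we get an open set
$I_*\subset I$ such that the first return time $\tau$ and the first return map
$\cR$ are $C^1$ on $I_*\times L$, and
\[
\cR(x,y)=\bigl(f(x),g(x,y)\bigr).
\]
The domain of $f$ is $I_*$, and iterates are taken only where they are
defined. We use three properties.
\begin{enumerate}
\item[(P1)] $\cR$ is injective and $D\cR$ is invertible, because $\cR$ is a
first return map of a flow. In particular $f'\ne0$ and $\partial_yg\ne0$.
\item[(P2)] Stable leaves are contracted:
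$\|\partial_y\cR^n\|\le C\theta^n$ for some $C>0$ and $\theta\in(0,1)$.
\item[(P3)] $\Lambda$ contains no endpoint of a leaf.
\end{enumerate}
Property (P3) is the usual convention for cross-sections \cite{AP10}. It is
only a convenience, see Remark~\ref{rem:ends}.

If $Z\subset I_*\times L$ is compact and $\cR(Z)=Z$, its \emph{saturation}
\[
\Sat(Z)=\{X_t(z):z\in Z,\ 0\le t\le\tau(z)\}
\]
is compact, invariant under the flow and contained in $U$. Therefore
$\Sat(Z)\subset\Lambda$. By (P3), $Z$ lies in the open set
$S_*=I_*\times\inte L$, which $\cR$ maps diffeomorphically onto its image. If
$Z$ is a basic set of $\cR$, then its suspension $\Sat(Z)$ is a basic set of
the flow. Local maximality passes to the flow because an orbit that stays near
$\Sat(Z)$ keeps crossing $S$ near $Z$, and its consecutive crossings form an
$\cR$-orbit.

\subsection{Words and branches}\label{ss:words}

Rescale so that $|J|=1$, and let $h_i=(F|_{J_i})^{-1}$. For a finite word
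$\omega=i_1\cdots i_n$ put
\[
h_\omega=h_{i_1}\circ\dots\circ h_{i_n},\qquad J_\omega=h_\omega(J),\qquad
R(\omega)=R(i_1)+\dots+R(i_n).
\]
Two \emph{cylinders} $J_\omega,J_{\omega'}$ are disjoint unless one word
extends the other, and $\sum_i|J_{\omega i}|=|J_\omega|$. Replacing $F$ by an
iterate does not change $\kappa$, so we assume $\lambda\ge4\kappa$. The mean
value theorem then gives
\begin{equation}\label{eq:dist}
\kappa^{-1}|J_\omega|\le|h_\omega'|\le\kappa|J_\omega|,
\qquad
|J_{\omega i}|\le\kappa|J_\omega||J_i|\le\tfrac14|J_\omega|.
\end{equation}
Since $f^{R(\omega)}\circ h_\omega$ is the identity, the formula
\begin{equation}\label{eq:phi}
\cR^{R(\omega)}\bigl(h_\omega(x),y\bigr)=\bigl(x,\varphi_\omega(x,y)\bigr)
\end{equation}
defines a $C^1$ map $\varphi_\omega:J\times L\to L$. These maps satisfy
\begin{equation}\label{eq:comp}
\varphi_{\omega\omega'}(x,y)
=\varphi_{\omega'}\bigl(x,\varphi_\omega(h_{\omega'}(x),y)\bigr).
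\end{equation}

\subsection{Hausdorff dimension}\label{ss:dim}

We need only the invariance of $\dim_H$ under bi-Lipschitz maps and the mass
distribution principle: \emph{if a random point of a set $A\subset\R^3$ falls
in each cube of side $\delta<1$ with probability at most $c\,\delta^\beta$,
then $\dim_H(A)\ge\beta$.} Indeed, any cover of $A$ by sets of diameters
$\delta_j<1$ then satisfies $c\sum_j\delta_j^\beta\ge1$.

\section{A horseshoe with large Hausdorff dimension}\label{sec:proof}

We first select finitely many words, then estimate the dimension of the
invariant set they generate, and finally enlarge this set to a horseshoe.

Each $J_i$ has length at most $1/4$, so there are at least four of them. Among
any four, the middle two, say $J_a$ and $J_b$, lie in a compact interval
$Q\subset J$. We fix $a$, $b$ and $Q$ for the whole section.

\subsection{Separated branches}

The first lemma gives the gain along the stable leaves.

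\begin{lemma}\label{lem:two}
There is $\rho\in(0,1)$ such that, for all $x\in Q$, $y,y'\in L$ and
$\omega\in\{ab,ba\}$,
\[
|\varphi_{ab}(x,y)-\varphi_{ba}(x,y')|\ge\rho
\qquad\text{and}\qquad
|\partial_y\varphi_\omega(x,y)|\ge\rho .
\]
\end{lemma}

\begin{proof}
We have $R(ab)=R(ba)$ and $h_{ab}(x)\ne h_{ba}(x)$. Hence the first quantity is
non-zero, by \eqref{eq:phi} and the injectivity of $\cR^{R(ab)}$. The second is
non-zero by (P1). Both are continuous on compact sets.
\end{proof}

The second lemma shows that the loss across the leaves is as small as we wish.

\begin{lemma}\label{lem:many}
For every $s\in(0,1)$ there are $r\in(0,1)$ and a finite set $E$ of at least
$r^{-s}$ words whose cylinders lie in $Q$, at mutual distances at least $r$,
and such that $|h_\omega'|\ge r$ for all $\omega\in E$.
\end{lemma}

\begin{proof}
Let $N_k$ be the number of words $\omega$ that begin with $a$ and satisfy
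$4^{-k-1}<|J_\omega|\le4^{-k}$. By \eqref{eq:dist} none of them extends
another, so their cylinders are disjoint and $N_k$ is finite. In each
generation the cylinders inside $J_a$ have total length $|J_a|$, so
\[
\sum_{k\ge0}N_k4^{-k}\ge|J_a|+|J_a|+\cdots=\infty .
\]
Since $s<1$, the sequence $N_k4^{-ks}$ is therefore unbounded. Choose $k$ such
that $N_k\ge2r^{-s}$ with $r=4^{-k-1}/\kappa$. List the $N_k$ cylinders from
left to right and keep the first, the third, and so on. Any two that are kept
have a discarded one between them, of length at least $r$. The bound on
$h_\omega'$ follows from \eqref{eq:dist}.
\end{proof}

Define $d>0$ by $\rho^d=1/2$. Fix $s\in(0,1)$ with $s+d>1$, take $r$ and $E$
from Lemma~\ref{lem:many}, and set
\[
W=E\cup\{ab,ba\}.
\]

\subsection{An invariant set of dimension larger than two}\label{ss:set}

Every $h_\omega$ with $\omega\in W$ is a contraction of $Q$ into itself. Given
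$\xi=(\xi_n)\in W^{\Z}$, define $z(\xi)=(x_0,y_0)$ by
\[
\{x_0\}=\bigcap_{n\ge0}h_{\xi_0\cdots\xi_n}(Q),
\qquad
\{y_0\}=\bigcap_{n\ge1}\varphi_{\xi_{-n}\cdots\xi_{-1}}(x_0,L).
\]
Both are intersections of nested compact intervals whose lengths tend to zero
uniformly in $\xi$; for the second, use \eqref{eq:comp} and (P2). Thus
$z:W^\Z\to Q\times L$ is well defined and continuous. Let $\sigma$ be the
shift and write $(x_n,y_n)=z(\sigma^n\xi)$. Then
\begin{equation}\label{eq:rec}
x_n=h_{\xi_n}(x_{n+1}),\qquad y_{n+1}=\varphi_{\xi_n}(x_{n+1},y_n),
\end{equation}
that is, $\cR^{R(\xi_0)}(z(\xi))=z(\sigma\xi)$. It follows that
\[
H=\bigl\{\cR^j(z(\xi)):\xi\in W^\Z,\ 0\le j<R(\xi_0)\bigr\}
\]
is a compact subset of $I_*\times L$ with $\cR(H)=H$. It inherits from the full
shift a dense forward orbit and a dense set of periodic points.

\begin{proposition}\label{prop:dim}
$\dim_H(\Sat(H))\ge s+d+1>2$.
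\end{proposition}

\begin{proof}
For small $\varepsilon>0$ the flow box map $(x,y,t)\mapsto X_t(x,y)$ is
bi-Lipschitz on $Q\times L\times[0,\varepsilon]$. So it suffices to bound the
dimension of $z(W^\Z)\times[0,\varepsilon]$. Choose, independently and
uniformly,
\[
\xi_n\in E\ \ (n\ge0),\qquad \xi_n\in\{ab,ba\}\ \ (n<0),\qquad
t\in[0,\varepsilon].
\]
Let $A_1\times A_2\times A_3$ be a cube of side $\delta\in(0,1)$.

The coordinate $x_0$ depends only on the future $(\xi_n)_{n\ge0}$. If two
futures first differ at the index $j$, their points $x_j$ are at least $r$
apart by Lemma~\ref{lem:many}. By \eqref{eq:rec} and the same lemma, their
points $x_0$ are at least $r^{j+1}$ apart. Take $n$ with
$r^{n+1}\le\delta<r^n$. The condition $x_0\in A_1$ then determines
$\xi_0,\dots,\xi_{n-1}$, so
\[
\mathbb P(x_0\in A_1)\le(\#E)^{-n}\le r^{sn}\le(\delta/r)^s .
\]

Now fix the future. Suppose that two pasts agree at $-1,\dots,-j$ and differ at
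$-j-1$. They share the points $x_{-j},\dots,x_0\in Q$. By \eqref{eq:rec} and
Lemma~\ref{lem:two}, their points $y_{-j}$ are at least $\rho$ apart, and their
points $y_0$ are at least $\rho^{j+1}$ apart. Take $n$ with
$\rho^{n+1}\le\delta<\rho^n$. The condition $y_0\in A_2$ then determines
$\xi_{-1},\dots,\xi_{-n}$, so
\[
\mathbb P(y_0\in A_2\mid\text{future})\le2^{-n}=\rho^{dn}\le(\delta/\rho)^d .
\]

By Fubini's theorem, $(x_0,y_0,t)$ lies in the cube with probability at most
$(\delta/r)^s(\delta/\rho)^d(\delta/\varepsilon)$. The mass distribution
principle completes the proof.
\end{proof}

\subsection{From the invariant set to a horseshoe}

No further dimension estimate is needed.

\begin{lemma}\label{lem:basic}
The set $H$ is contained in a totally disconnected basic set $\widehat K$ of
$\cR$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Hyperbolicity.}
Orbits in $H$ are made of blocks of bounded length, one for each word $\xi_n$.
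Each block expands the $x$-coordinate by at least $\lambda$, and $|f'|$ is
bounded away from zero on the compact set $H$. Together with (P2), this gives
$m\ge1$ such that
\[
D\cR^m=\begin{pmatrix}p&0\\ *&q\end{pmatrix},
\qquad |p|=|(f^m)'|>2,\quad |q|<\tfrac12,
\]
on $H$, hence on a compact neighborhood $V\subset S_*$ of $H$. Let $H'$ be the
compact invariant set of points whose full orbit stays in $V$. The matrix above
contracts differences of slopes by a factor less than $1/4$. By the contraction
principle, it preserves a unique continuous non-vertical line field on $H'$.
This field is $D\cR$-invariant by uniqueness, and it is expanded, while the
vertical field is contracted. So $H'$ is hyperbolic.

\smallskip\noindent
\textbf{Step 2: $H'$ is totally disconnected.}
Let $Y\subset H'$ be connected. Its projection to $I$ is an interval, which
$f^{km}$ stretches by at least $2^k$ for every $k$. Since $I$ is bounded, this
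interval is a point, so $Y$ lies in one leaf. The same holds for each connected
set $\cR^{-n}(Y)$. Hence $\diam Y\le C\theta^n|L|$ for all $n$, and $Y$ is a
point.

\smallskip\noindent
\textbf{Step 3: Local maximality.}
By Step~2 there is a set $Z$, open and closed in $H'$, with
$H\subset Z\subset\inte V$. A full orbit that stays in the open set
$(\inte V)\setminus(H'\setminus Z)$ lies in $H'$, and therefore in $Z$. So the
compact hyperbolic set $\bigcap_{n\in\Z}\cR^n(Z)$ is locally maximal. It
contains $H$, which is transitive and has dense periodic points. Thus $H$ lies
in one of the basic sets given by Theorem~\ref{thm:smale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $K=\Sat(\widehat K)$ is a basic set of the flow, and
$\Sat(H)\subset K\subset\Lambda$. Proposition~\ref{prop:dim} gives
$\dim_H(K)>2$. In particular $K$ is not a periodic orbit, so it is a horseshoe.
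\end{proof}

\begin{remark}
Once the model is given, the proof uses only that $X$ is $C^1$. Letting $s\to1$
shows that the supremum of the dimensions of the horseshoes in $\Lambda$ is at
least $2+\log2/\log(1/\rho)$, where $\rho$ is read off from two branches.
\end{remark}

\begin{remark}\label{rem:ends}
Property (P3) served only to ensure that $H\subset S_*$, and this can always be
arranged. The words $aab$, $aba$ and $baa$ have the same inducing time, so by
(P1) the three strips $\cR^{R(\omega)}(J_\omega\times L)$ are disjoint. Each
crosses $J\times L$ from side to side, so the middle one, with word $e$, misses
$J\times\partial L$. Run the proof with the words $ae,be$ in place of $a,b$.
Every point of $H$ is then a forward iterate of a point of the middle strip.
As $\cR$ is strictly monotone on leaves, $H\subset S_*$.
\end{remark}

\section*{Summary of notation}

\begin{center}
\begin{tabular}{ll}
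\toprule
\textbf{Symbol} & \textbf{Meaning}\\
\midrule
$S=I\times L$, $\cR$, $f$ & cross-section, first return map, quotient map\\
$J_\omega$, $R(\omega)$ & cylinder and inducing time of the word $\omega$\\
$h_\omega$, $\varphi_\omega$ & inverse branch, and the action of $\omega$ on leaves\\
$\rho$, $d$ & separation and exponent along the leaves\\
$r$, $s$ & separation and exponent across the leaves\\
$W=E\cup\{ab,ba\}$, $H$ & the chosen words and the invariant set they generate\\
$\widehat K$, $K$ & the horseshoe in the section and in the flow\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
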